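# Peeling ears: a short proof that (2,1)-edge-orders can be computed in linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schlipf and Schmidt proved that a (2,1)-edge-order of a 3-edge-connected graph can be computed in linear time. We give a short, self-contained proof. After one depth-first search, a single recursive procedure finds the ears from last to first. The proof does not use Mader's construction theorem, an algorithm for construction sequences, or order maintenance.

## 1. Introduction

Graphs may have loops and parallel edges. A graph with $n\ge 2$ vertices and $m$ edges is *3-edge-connected* if at least three edges leave every nonempty proper subset of its vertices.

An *ear on* a graph $B$ is a path or cycle with at least one edge and no edge in $B$, whose ends lie in $B$ and whose other vertices, the *inner* ones, do not. For a cycle, the two ends coincide. An *ear decomposition* of $G$ is a partition of its edges into $P_0,\dots,P_k$, where $P_0$ is a cycle other than a loop and each later $P_i$ is an ear on $P_0\cup\dots\cup P_{i-1}$. Necessarily $k=m-n$.

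Let $rt$ and $ru$ be distinct edges, possibly with $t=u$. An ear decomposition is a *(2,1)-edge-order through $rt$ and avoiding $ru$* if:

- **(E1)** $rt\in P_0$.
- **(E2)** $P_k$ is the single edge $ru$.
- **(E3)** For $i<k$, every inner vertex of $P_i$ (every vertex, if $i=0$) is incident with an edge of a later ear. If $P_i$ is a single edge, then so is at least one of its ends.

Condition (E1) presupposes that $rt$ is not a loop, and we assume this throughout.

**Theorem (Schlipf and Schmidt [10]).** *Given distinct edges $rt$ and $ru$ of a 3-edge-connected graph $G$, a (2,1)-edge-order through $rt$ and avoiding $ru$ can be computed in time $O(m)$.*

As in [10], the model is the word RAM. The theorem is used in [10] to compute three edge-independent spanning trees in linear time.

### Previous work

The proof in [10] has three parts.

1. It builds $G$ by Mader's operations [7], using the linear-time algorithm of Mehlhorn, Neumann and Schmidt [8]. A labelling scheme tracks $rt$ and $ru$.
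2. It repairs the edge-order after each operation, using three kinds of modification in twelve cases.
3. It finds the applicable case by maintaining the first and last ear at every vertex. This uses Djidjev's dynamic path-splitting structure [3] and an order-maintenance structure [1].

I know of no other proof of the theorem. Tsin [14] gave a simpler algorithm for Mader sequences, which concerns only the first part. Schlipf and Schmidt [11] removed order maintenance from the easier problem of computing $st$-edge-numberings from ear decompositions. Hoyer and Thomas [6] adapted the strategy of [10] to 4-edge-connected graphs. For the vertex analogue, the direct algorithms of Mondshein [9] and of Cheriyan and Maheshwari [2] take time $O(m^2)$ and $O(nm)$, respectively. Schmidt's linear-time algorithm [13] again uses a construction sequence.

### What is new

The contribution is a new algorithm and proof for the full theorem. We explore the graph on demand and only ever modify the ear that is currently last. If none of its inner vertices has an unexplored edge, we delete it. Otherwise we find an unexplored path. We either remove that path recursively, or use it to replace a part of the ear and remove that part recursively.

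As a result, ears are never compared or labelled, and they are not even stored before they are output. Besides lists and stacks, we need only an array with "nearest flagged cell" queries. Everything beyond the basic properties of depth-first search is proved here.

Several ingredients are known. Our chains are the depth-first-search paths of Even and Tarjan [4]; see also [12]. Rerouting an ear is the idea behind the "leg" and "belly" operations of [13, 10]. Lemma 2 is related to the Mader paths and overlapping intervals of [8]. Lemma 4 is the interval-splitting result of Gabow and Tarjan [5].

## 2. Growing chains

The graph $G-\{rt,ru\}$ is connected. Let $T$ be a depth-first search tree of it, rooted at $r$. Every vertex counts as its own ancestor and descendant, and $T_c$ denotes the set of descendants of $c$. Every edge of $G$ outside $T$, including $rt$ and $ru$, is a *back edge*: it joins its *lower end* to an ancestor, its *upper end*.

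Assign a back edge $f(g)$ to every edge $g$:

- If $g$ is a back edge, let $f(g)=g$.
- If $g$ is the tree edge from $c$ to its parent, let $f(g)$ be a back edge with lower end in $T_c$ and with upper end as close to $r$ as possible. Since $g$ is not a bridge, this upper end is a proper ancestor of $c$.

One bottom-up pass computes $f$. Let $Z(g)$ be the unique cycle in $T+f(g)$. It contains $g$.

During the algorithm each edge is first *new*, then *live*, and finally *dead*. A vertex is *reached* if it is $r$ or is incident with an edge that is not new. We maintain:

> **(1)** For every reached vertex other than $r$, the tree edge to its parent is not new.

In particular, ancestors of reached vertices are reached.

**Lemma 1.** *Let $g$ be a new edge at a reached vertex $v$. Let $R$ consist of $f(g)$ and the tree path from the lower end of $f(g)$ up to the first reached vertex. Then $R$ is a path or cycle of new edges that starts at $v$ with $g$, ends at a reached vertex, and has no reached inner vertex. Making $R$ live preserves (1).*

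*Proof.* If $g$ is a back edge, this is immediate from (1). If $g$ is a tree edge, then by (1) it joins $v$ to a child $c$, and no vertex of $T_c$ is reached. So $f(g)$ is new, and the tree path climbs along new edges through $c$ to $v$. The upper end of $f(g)$ is an ancestor of $v$ and hence reached. In both cases $R$ contains the parent edge of each of its inner vertices. ∎

We call $R$ a *chain*. To *grow* it means to make it live, which takes time proportional to its length. Edges become live only in this way. Hence chains are edge-disjoint, and every reached vertex other than $r$ is an inner vertex of exactly one chain. Note that $Z(g)$ consists of $R$ and the tree path between the ends of $R$.

A *run* is a nonempty set of consecutive inner vertices of a chain $A$ such that all edges at these vertices, other than those of $A$, are new.

**Lemma 2.** *For every run $I$, there is a new edge $g$ at a vertex $q\in I$ such that the chain grown from $g$ has its other end outside $I$. With $O(m)$ preprocessing over all chains, such a pair $(q,g)$ can be found in constant time from the first and last vertex of $I$.*

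*Proof.* The chain $A$ containing $I$ consists of a downward tree path $x_0,\dots,x_\ell$ and a back edge from $x_\ell$ to an ancestor of $x_0$. Write $I=\{x_i,\dots,x_j\}$ with $1\le i\le j\le \ell$. Let $e=x_{i-1}x_i$, and let $e'$ be the edge of $A$ that follows $x_j$.

Consider the pairs $(q,g)$ in which $q$ is an inner vertex of $A$ and $g\notin A$ is an edge at $q$. Such a pair *covers* each tree edge of $A$ that lies on $Z(g)$.

It suffices to find a pair with $q\in I$ that covers $e$ or $e'$. Indeed, $g$ is then new. If its chain ended in $I$, then $Z(g)$ would consist of new edges and a tree path inside $I$, and would contain neither $e$ nor $e'$.

*Existence.* Let $X=T_{x_i}\setminus T_{x_{j+1}}$, where $T_{x_{j+1}}=\emptyset$ if $j=\ell$. Thus $X$ consists of $I$ and the subtrees hanging from $I$ off $A$. Since $r\notin X$, some edge $h\ne e,e'$ leaves $X$. No edge of $T\cup A$ other than $e$ and $e'$ leaves $X$, so $h$ is a back edge outside $A$.

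- Suppose the upper end $q$ of $h$ is in $X$. Then its lower end is in $T_{x_{j+1}}$. Hence $q\in I$, and $(q,h)$ covers $e'$.
- Suppose the lower end $y$ of $h$ is in $X$. Then its upper end is a proper ancestor of $x_i$. If $y\in I$, then $(y,h)$ covers $e$. Otherwise $y\in T_c$ for a child $c\notin A$ of some $q\in I$. The edge $f(qc)$ reaches at least as high as $h$, so $(q,qc)$ covers $e$.

*Finding the pair.* For each tree edge of $A$ and each of its two sides, store a covering pair whose vertex is nearest on that side, if there is one. By the existence argument, the pair stored below $e$ or the pair stored above $e'$ has its vertex in $I$.

We compute the stored pairs when $A$ is grown, by sweeping $x_0,\dots,x_\ell$ once in each direction with a stack. At an inner vertex, push all its pairs. At an edge, pop until the stack is empty or its top covers the edge, and store the top if there is one. The tree edges of $Z(g)$ form a path through $q$, so a popped pair $(q,g)$ covers no edge later in the sweep. The stored pair is therefore a nearest one.

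The parent edge of $c$ lies on $Z(g)$ if and only if exactly one end of $f(g)$ is in $T_c$. Preorder and postorder numbers decide this in constant time. Each vertex is an inner vertex of at most one chain, so all sweeps together take time $O(m)$. ∎

## 3. The algorithm

Let $H$ be the graph formed by $r$ and the live edges. A vertex is *marked* if it is $r$ or is incident with a dead edge. To *delete* an ear means to record it and make its edges dead. Ears are directed, so that each has a start and a finish.

```
Peel(Q)
 1  while some inner vertex of Q has a new edge:
 2      v := the first such vertex
 3      if v is marked:
 4          grow a chain R from a new edge at v;  Peel(R)
 5      else:
 6          I := the maximal sequence of consecutive unmarked inner
                 vertices of Q that starts at v
 7          b := the vertex of Q that follows I
 8          grow a chain R from some q in I to some p not in I  (Lemma 2)
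 9          if b is marked:  Q' := the part of Q from q forward to p or
                                   to the finish, whichever comes first
10          else:            Q' := the part of Q from the start to q
11          Peel(Q')
12          replace Q' by R in Q
13  delete Q

Main
 a  grow a chain C from the edge rt at r, directed to start with rt
 b  grow a chain D from the edge ru at r, directed to finish at r with ru
 c  Peel(D)
 d  while r has a new edge: grow a chain R from it;  Peel(R)
 e  Peel(C)
 f  output the deleted ears in reverse order
```

A *base* is a subgraph that contains $r$ and in which every other vertex has degree at least two. Adding an ear to a base gives a base. An ear $Q$ on a base $B$ is *ready on $B$* if $H=B\cup Q$ and $Q$ contains a marked vertex, possibly an end.

As long as only ready ears are deleted, we also have:

> **(2)** Every reached vertex that has a new edge lies in $H$.

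Indeed, a vertex joins $H$ when it is reached. Deleting a ready ear removes only its inner vertices from $H$, and by line 1 these have no new edge. By (2) and Lemma 1, every chain is an ear on the graph $H$ to which it is added.

**Lemma 3.** *Suppose* Peel$(Q)$ *is called with $Q$ ready on $B$. Then $Q$ is ready on $B$ whenever line 1 is tested, all recursive calls are made on ready ears, and the call returns with $H=B$.*

*Proof.* We use induction on the number of new edges. Every iteration grows a chain before its recursive call, so the induction hypothesis applies to that call and there are finitely many iterations. It suffices to check that one iteration makes its call on a ready ear and keeps $Q$ ready on $B$.

If $v$ is marked, then $R$ is ready on $B\cup Q$, and the recursive call restores $H=B\cup Q$.

Now let $v$ be unmarked. Each vertex of $I$ has no dead edge and exactly two live edges, namely those of $Q$. These must be its two edges in the chain of which it is an inner vertex. Hence $I$ is a run, and Lemma 2 applies in line 8.

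The vertex $p$ had a new edge when the iteration began. So it lies in $B\cup Q$ by (2), and it is not an inner vertex of $Q$ before $v$. Since $p\notin I$, either $p\in B$, or $p$ is an inner vertex of $Q$ at or after $b$. If $b$ is unmarked, then it is the finish of $Q$ by the maximality of $I$, and so $p\in B$.

Let $s$ and $z$ be the start and finish of $Q$, and let $Q''$ be the result of line 12. The possibilities are:

| | $Q'$ | $Q''$ |
|---|---|---|
| $b$ marked, $p$ inner in $Q$ | $Q[q,p]$ | $Q[s,q]+R+Q[p,z]$ |
| $b$ marked, $p\in B$ | $Q[q,z]$ | $Q[s,q]+R$ |
| $b$ unmarked, $p\in B$ | $Q[s,q]$ | ($R$ reversed) $+\,Q[q,z]$ |

In each row, $Q''$ is an ear on $B$ that contains $q$, and $Q'$ is an ear on $B\cup Q''$. In the first two rows, $Q'$ contains the marked vertex $b$. In the last row, no vertex of $Q$ from $v$ onward is marked, so a marked vertex of $Q$ precedes $v$ and lies on $Q'$.

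Thus $Q'$ is ready on $B\cup Q''$. After line 11 we have $H=B\cup Q''$, and the edges of $Q'$ are dead. In particular $q$ is now marked, so $Q''$ is ready on $B$. ∎

### The output is a (2,1)-edge-order

Initially only $r$ is reached, so $C$ is a cycle through $rt$. The ears peeled in steps c and d contain $r$ and are ready on $C$. In step e, $C$ is ready on the base $\{r\}$. By Lemma 3, the algorithm terminates with $H=\{r\}$.

By step d and (2), no reached vertex has a new edge at that point. Since $G$ is connected, all edges are dead. So the output $P_0,\dots,P_k$ partitions the edges of $G$.

**(E1).** In step e, the vertex $r$ has no new edge, so $p\ne r$ always. The base of the outermost call is $\{r\}$, so in that call only the first row of the table occurs. This row preserves the first edge of $Q$. Hence the last ear deleted, $P_0$, is a cycle through $rt$.

**Ear decomposition.** Let $i\ge1$, and let $P_i$ be ready on $B$ when it is deleted. At that moment, the edges of $P_0\cup\dots\cup P_{i-1}$ are the edges of $B$ and the new edges. No inner vertex of $P_i$ is incident with such an edge. Each end of $P_i$ is $r\in P_0$ or is incident with an edge of $B$. So $P_i$ is an ear on $P_0\cup\dots\cup P_{i-1}$.

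**(E2).** Consider a call Peel$(Q)$ made before any edge is dead, where $Q$ finishes at $r$ with the edge $ru$. Step c makes such a call. If $Q=ru$, it is deleted at once. Otherwise all inner vertices of $Q$ are unmarked, and all have new edges because their degree in $G$ is at least three. Then $I$ consists of all inner vertices and $b=r$, so the second row applies. The next call is thus of the same kind, on a shorter ear. Hence the first ear deleted is $ru$.

**(E3).** Let $i<k$. When $P_i$ is deleted, the edges that are already dead are those of the later ears, and they include $ru$. So every marked vertex, including $r$, is incident with an edge of a later ear. An inner vertex of the ready ear $P_i$ has degree at least three, exactly two live edges and no new edge, so it is marked. For $i=0$, the only other vertex is $r$. Finally, if $P_i$ is a single edge, one of its ends is marked because it is ready.

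## 4. Running time

Each vertex keeps its mark, its degree in $H$, and doubly linked lists of its new and its live edges. Every edge is grown once and deleted once, so there are at most $m$ chains and $O(m)$ calls and iterations. Given Lemma 2, it remains to represent the ears and to find $v$ and $b$.

**Representing ears.** The inner vertices of a ready ear differ from $r$ and have degree two in $H$. Each of its ends is $r$ or has degree at least three in $H$. So from any one edge we can walk along the ear in both directions and recognize its ends. In particular, line 13 takes time proportional to the length of $Q$.

A call therefore represents $Q$ by just one directed edge, its *cursor*, such that no inner vertex of $Q$ behind the cursor has a new edge.

- In Main and in line 4, the cursor of the new call is the first edge of its ear.
- In lines 1–2, we advance the cursor until its head is the finish of $Q$ or has a new edge.
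- After line 9, the cursor of the new call is the edge of $Q$ that leaves $q$, read off from the chain containing $I$. The caller keeps its cursor, which lies before $q$.
- After line 10, the new call takes over the cursor. The caller's cursor becomes the edge of $R$ at $p$, which is the first edge of $Q''$.

Nothing else is needed for lines 9, 10 and 12. In particular, we never test whether $p$ lies on $Q$. A vertex that has been passed stays behind the cursor of its ear until that ear is deleted. So each vertex is passed at most once, and finding $v$ takes time $O(m)$ in total.

**Finding $b$.** Write the vertex sequence of each chain, when it is grown, into consecutive cells of one array of length $2m$. Each vertex remembers the cell in which it occurs as an inner vertex. *Flag* a cell when its vertex is an end of some chain. This takes at most four flag operations per chain.

The cells of $I$ are unflagged, since $I$ is a run. The vertex $b$ follows $I$ on the same chain. It is $r$, or has degree at least three in $H$, or has two live edges and a dead one. In each case it is an end of some chain. So the cell of $b$ is the nearest flagged cell beyond that of $v$, in the direction of the cursor. The preceding cell holds the last vertex of $I$, as needed for Lemma 2.

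**Lemma 4** (cf. [5]). *On an array of $N\ge2$ initially unflagged cells, any $M$ operations "flag a cell" and "find the nearest flagged cell to the left, or right, of a given cell" take time $O(N+M)$.*

*Proof.* Divide the array into blocks of $w=\lceil\log_2N\rceil$ cells, and keep the flags of each block in one word. In time $O(2^w)=O(N)$, tabulate the first and last 1-bit of every $w$-bit word. Masking and table lookup then answer queries within a block in constant time.

To skip blocks without flags, let each such block point to a record holding the two ends of the maximal interval of such blocks that contains it. When a block receives its first flag, its interval splits into two possibly empty parts. The longer part keeps the record, and the blocks of the shorter part get a new one. A block changes record only when its interval is at least halved, hence at most $\log_2N$ times. These changes cost $O(\lceil N/w\rceil\log N)=O(N)$ in total. ∎

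We use $N=2m$ and $M=O(m)$. Hence the whole algorithm runs in time $O(m)$, which completes the proof of the theorem. ∎
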